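\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\hbfX}{\widehat{\bfX}}
\newcommand{\hP}{\widehat{\P}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\od}{{\rm d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Dirichlet heat kernel and Yaglom limit: short proofs]{Non-symmetric stable processes: short proofs of the heat kernel factorisation and the Yaglom limit}
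\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60G52, 60J35; secondary: 60F05.}
\keywords{non-symmetric stable process, Dirichlet heat kernel, Dynkin's formula, Yaglom limit}

\begin{abstract}
We give short proofs of two theorems of Le\.zaj on strictly $\alpha$-stable L\'evy processes whose spherical density lies between two positive constants. The factorisation of the Dirichlet heat kernel of a $\kappa$-fat set is obtained by applying Dynkin's formula to two test functions. The Yaglom limit in a $\kappa$-fat cone then follows from one Doeblin-type inequality. Harnack inequalities, exit distributions, Green functions and Martin kernels are not used.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to reprove, by elementary means, both main theorems of Le\.zaj \cite{Lezaj}. Let $d\geq 1$, $\alpha\in(0,2)$, and let $\bfX=(X_t)_{t\geq0}$ be a strictly $\alpha$-stable L\'evy process in $\Rd$. We work under the hypothesis of \cite{Lezaj}:
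\begin{enumerate}
\item[{\bf A}] The L\'evy measure of $\bfX$ has the density $\nu(z)=\lambda(z/|z|)|z|^{-d-\alpha}$, where $\theta\leq\lambda\leq\theta^{-1}$ on the unit sphere for some $\theta\in(0,1]$.
\end{enumerate}
Neither symmetry nor continuity of $\lambda$ is assumed. We write $p_t$ for the transition density of $\bfX$, $\tau_D$ for the first exit time from an open set $D$, and $p_t^D$ for the transition density of the process killed at $\tau_D$. A hat marks objects related to the dual process $\hbfX=-\bfX$. The set $D$ is \emph{$(\kappa,r)$-fat} if $D\cap B(Q,r)$ contains a ball of radius $\kappa r$ for every $Q\in\overline D$. The first result is \cite[Theorem 1.1]{Lezaj}.

\begin{theorem}\label{thm:dhk}
Assume {\bf A}. Let $\kappa\in(0,1)$, $R\in(0,\infty]$ and $c\geq1$, and let $D$ be $(\kappa,r)$-fat for every finite $r\in(0,R]$. Then
\begin{equation}\label{eq:main}
C^{-1}p_t^D(x,y)\leq \P_x(\tau_D>t)\,p_t(x,y)\,\hP_y(\tau_D>t)\leq Cp_t^D(x,y)
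\end{equation}
for $x,y\in D$ and $0<t\leq cR^\alpha$, where $C$ depends only on $\kappa$, $c$ and the law of $\bfX$.
\end{theorem}

The law of $\bfX$ is determined by $d$, $\alpha$ and $\lambda$, except that for $\alpha=1$ one may add a drift. That drift is zero in \cite{Lezaj}, so the constant has the same dependence as there.

By a \emph{$\kappa$-fat cone} we mean a non-empty open set $\Gamma$ such that $r\Gamma=\Gamma$ for all $r>0$ and $\Gamma$ is $(\kappa,r)$-fat for some, hence for all, $r>0$. The second result is \cite[Theorem 1.2]{Lezaj}, stated here with convergence in total variation and with bounds for the limit.

\begin{theorem}\label{thm:Yaglom}
Assume {\bf A} and let $\Gamma$ be a $\kappa$-fat cone. There is a probability measure $\mu$ on $\Gamma$ such that
\[
\lim_{t\to\infty}\ \sup_{A\subseteq\Gamma}\Big|\P_\gamma\big(t^{-1/\alpha}X_t\in A\,\big|\,\tau_\Gamma>t\big)-\mu(A)\Big|=0
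\]
for each probability measure $\gamma$ on $\Gamma$ with $\int_\Gamma(1+|x|)^\alpha\,\gamma(\od x)<\infty$. The measure $\mu$ has a density comparable to $(1+|y|)^{-d-\alpha}\,\hP_y(\tau_\Gamma>1)$.
\end{theorem}

Let us recall the earlier proofs. Estimates of the form \eqref{eq:main} originate with Varopoulos \cite{Var03}. For the isotropic stable process in $\kappa$-fat sets they are due to Bogdan et al.\ \cite{BGR10}, whose scheme was extended by Chen et al.\ \cite{CKS14} and is followed in \cite{Lezaj}. One constructs several auxiliary sets around each point and compares exit probabilities by the boundary Harnack principle. One then splits $D$ into three parts and applies the Ikeda--Watanabe formula, treating near and distant points separately. Cho et al.\ \cite{CKSV20} proved a factorisation theorem for general non-symmetric jump processes, in which Urysohn-type conditions on the generator replace the boundary Harnack principle. Their proof keeps the auxiliary sets and the L\'evy system, and it takes interior bounds from the parabolic Harnack inequality. Cho and Song \cite{CS25} removed the conditions on the generator by means of the box method. These two papers are the closest to Section \ref{sec:dhk}. They cover far more processes than we do.

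The Yaglom limit for the isotropic process in Lipschitz cones was found by Bogdan et al.\ \cite{BPW18}, and it was extended to fat cones in \cite{BKLP}. The proof in \cite{Lezaj} adapts \cite{BKLP}. It needs the Martin kernels of $\Gamma$ for $\bfX$ and $\hbfX$, the fact that their degrees of homogeneity are less than $\alpha$, a fixed point for an Ornstein--Uhlenbeck semigroup, and an ergodic theorem.

In our proof of Theorem \ref{thm:dhk} the process is never stopped on leaving a subset of $D$. We test the killed semigroup against a weight $w(z)\approx(1+|z|)^{-d-\alpha}$ and integrate in time. By Gronwall's inequality, the result factorises in \emph{every} open set, with $\E_x[\tau_D\wedge1]$ as the boundary factor (Lemma \ref{lem:weight}). This already gives the upper bound for $p^D$. A bump function in an interior ball then replaces the time integral by a fixed time (Lemma \ref{lem:ball}), which gives the lower bound. For Theorem \ref{thm:Yaglom} we show directly that the conditional law of $X_1$ satisfies the Cauchy condition as the starting point tends to the vertex. We do not construct the Martin kernel, and so we do not rederive the expression for $\mu$ in terms of it given in \cite[Section 4]{Lezaj}.

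The individual devices have precedents. Applying Dynkin's formula to a cut-off function, in order to bound a probability by a mean exit time, is standard; see Bogdan et al.\ \cite{BKK15} and \cite{CKSV20}. Weights such as $w$ give the weighted $L^1$ estimates of Bonforte and V\'azquez \cite[Section 2]{BV14}. A cut-off and an interior bump underlie the short proof of the elliptic boundary Harnack principle by Ros-Oton and Serra \cite{RS19}, and Lemma \ref{lem:ball} is a parabolic relative of their half Harnack inequality for supersolutions. The interior bound \eqref{eq:near} is obtained in the usual way, as in \cite[Section 2.2]{CKSV20}. Doeblin's argument for conditioned processes is used by Champagnat and Villemonais \cite{CV16}, and reduction of oscillation with a non-local error term appears in Bogdan \cite{Bog97}. What we contribute is the way these devices are combined.

Section \ref{sec:prelims} lists the standard facts that we use and prepares the test functions. Theorem \ref{thm:dhk} is proved in Section \ref{sec:dhk}, and Theorem \ref{thm:Yaglom} in Section \ref{sec:Y}.

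\subsection*{Notation}
We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$, and $f\approx g$ if $f\lesssim g\lesssim f$. Unless we say otherwise, constants depend only on the law of $\bfX$. We put $B_r=B(0,r)$ and $a\wedge b=\min\{a,b\}$. Sets and functions are Borel.

\section{Preliminaries}\label{sec:prelims}

The dual process also satisfies {\bf A}, so everything proved for $\bfX$ holds for $\hbfX$. The only estimate that we import concerns the free process \cite[Theorem 1.5]{Wat07}:
\begin{equation}\label{eq:free}
p_t(x,y)\approx t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha},\qquad t>0,\ x,y\in\Rd.
\end{equation}
Let $C_0^2$ consist of the $C^2$ functions which vanish at infinity together with their first and second derivatives. For some $b\in\Rd$, the generator of $\bfX$ acts on $f\in C_0^2$ by
\[
Lf(z)=b\cdot\nabla f(z)+\int_\Rd\big(f(z+v)-f(z)-v\cdot\nabla f(z)\mathbf 1_{|v|<1}\big)\nu(v)\ud v,
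\]
and $Lf$ is bounded and continuous \cite[Theorem 31.5]{Sato}.

\subsection{Killed process}
For an open set $D$ and $x\in D$, let $P_t^Df(x)=\E_x[\tau_D>t;f(X_t)]$. The kernel of $P_t^D$ is given by Hunt's formula
\begin{equation}\label{eq:Hunt}
p_t^D(x,y)=p_t(x,y)-\E_x\big[\tau_D<t;\,p_{t-\tau_D}(X_{\tau_D},y)\big],\qquad x,y\in D.
\end{equation}
It is continuous on $D\times D$ and satisfies the Chapman--Kolmogorov equation and the duality relation $p_t^D(x,y)=\widehat p_t^D(y,x)$; see \cite[Section 2.2]{CKSV20}, \cite[Theorem 3.2]{Von02} and \cite[Theorem II.5]{Bertoin}. Strict stability gives the scaling
\begin{equation}\label{eq:scaling}
p_{r^\alpha t}^{rD}(rx,ry)=r^{-d}p_t^D(x,y),\qquad \P_{rx}(\tau_{rD}>r^\alpha t)=\P_x(\tau_D>t),\qquad r>0.
\end{equation}
Dynkin's formula at the time $t\wedge\tau_D$ shows that, for non-negative $f\in C_0^2$,
\begin{equation}\label{eq:Dynkin}
P_t^Df(x)\leq\E_xf(X_{t\wedge\tau_D})=f(x)+\int_0^tP_s^DLf(x)\ud s.
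\end{equation}
If $f=0$ on $D^c$, then equality holds.

\subsection{Test functions}
Put
\[
w(z)=(1+|z|^2)^{-(d+\alpha)/2},\qquad w_y(z)=w(z-y).
\]
We have $|\nabla w|+|\nabla^2w|\lesssim w$ and
\begin{equation}\label{eq:w}
w(u)w(v)\lesssim w(u+v),\qquad w*w\lesssim w,\qquad p_t(x,y)\approx w(x-y)\ \text{ for } 1\leq t\leq4.
\end{equation}
The first relation follows from $1+|u+v|^2\leq2(1+|u|^2)(1+|v|^2)$, the second from $\max\{|v|,|z-v|\}\geq|z|/2$, and the third from \eqref{eq:free}. By the first one, a bounded shift of the argument changes $w$ by a bounded factor.

\begin{lemma}\label{lem:test}
\hspace{1em}
\begin{enumerate}
\item If $f\in C^2$, $y\in\Rd$ and $|f|+|\nabla f|+|\nabla^2f|\lesssim w_y$, then $|Lf|\lesssim w_y$.
\item If $g\in C_c^\infty(\Rd)$ is non-negative and not identically zero, then there are $\eta,K>0$, depending on $g$, such that $Lg+Kg\geq\eta w$ on $\Rd$.
\end{enumerate}
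\end{lemma}

\begin{proof}
(1) By Taylor's formula, the drift and the integral over $|v|<1$ contribute at most a constant times $w_y(z)$ to $|Lf(z)|$. For $|v|\geq1$ we have $\nu(v)\lesssim w(v)$, so the rest is at most a constant times $w*w(z-y)+w_y(z)\lesssim w_y(z)$.

(2) If $g(z)=0$, then $\nabla g(z)=0$. Since $\nu\geq\theta w$, \eqref{eq:w} gives
\[
Lg(z)=\int_\Rd g(u)\nu(u-z)\ud u\geq\theta\int_\Rd g(u)w(u-z)\ud u\geq2\eta w(z),
\]
with $\eta>0$ independent of $z$. Hence the closed set $\{Lg\leq\eta w\}$ is contained in $\{g>0\}$. It is therefore compact, and on it $Kg\geq\eta+\|Lg\|_\infty$ for $K$ large. Outside this set the claim is obvious.
\end{proof}

\section{Factorisation of the Dirichlet heat kernel}\label{sec:dhk}

Let $D$ be an arbitrary open set. For $x\in D$ and $y\in\Rd$ define
\[
h(x)=\E_x[\tau_D\wedge1]=\int_0^1\P_x(\tau_D>s)\ud s,\qquad I(x,y)=\int_0^1P_s^Dw_y(x)\ud s.
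\]
No constant in this section depends on $D$. We begin by factorising $I$.

\begin{lemma}\label{lem:weight}
For $x\in D$ and $y\in\Rd$ we have $I(x,y)\approx h(x)w(x-y)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi\colon\Rd\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ outside $B_1$, and let $f(z)=\chi(z-x)w_y(z)$. Then $f(x)=0$ and $w_y\leq f+Cw(x-y)$. Also $|Lf|\leq Cw_y$ by Lemma \ref{lem:test}(1). Thus \eqref{eq:Dynkin} yields
\[
P_t^Dw_y(x)\leq Cw(x-y)\,\P_x(\tau_D>t)+C\int_0^tP_s^Dw_y(x)\ud s.
\]
In other words, the derivative of $e^{-Ct}\int_0^tP_s^Dw_y(x)\ud s$ is at most $Cw(x-y)\P_x(\tau_D>t)$ for almost every $t$. Integrating over $(0,1)$, we get $I(x,y)\leq Ce^Ch(x)w(x-y)$.

For the lower bound, note that $\int_\Rd I(x,y')\ud y'=\|w\|_1h(x)$. By the upper bound, there is a constant $N$ such that the ball $B(x,N)$ carries at least half of this integral. For $y'\in B(x,N)$ and $z\in\Rd$, \eqref{eq:w} gives
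\[
w(x-y)w_{y'}(z)\lesssim w(y'-y)w(z-y')\lesssim w_y(z).
\]
Hence $w(x-y)I(x,y')\lesssim I(x,y)$, and it remains to integrate over $y'\in B(x,N)$.
\end{proof}

A ball inside $D$ allows us to pass from the time integral to a fixed time.

\begin{lemma}\label{lem:ball}
If $B(a,\rho)\subseteq D$, then, with a constant depending also on $\rho$,
\[
\P_x\big(\tau_D>t,\ X_t\in B(a,\rho)\big)\gtrsim h(x)w(x-a),\qquad x\in D,\ 1\leq t\leq4.
\]
\end{lemma}

\begin{proof}
Fix a non-zero $g\in C_c^\infty(B_\rho)$ with $0\leq g\leq1$, and let $g_a(z)=g(z-a)$. Since $g_a$ vanishes on $D^c$, it gives equality in \eqref{eq:Dynkin}. So $t\mapsto P_t^Dg_a(x)$ is absolutely continuous, and by Lemma \ref{lem:test}(2), for almost every $t$,
\[
\frac{\od}{\od t}\Big(e^{Kt}P_t^Dg_a(x)\Big)=e^{Kt}P_t^D(Lg_a+Kg_a)(x)\geq\eta P_t^Dw_a(x).
\]
Therefore $P_t^Dg_a(x)\geq\eta e^{-4K}I(x,a)$ for $1\leq t\leq4$, and Lemma \ref{lem:weight} applies.
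\end{proof}

\begin{proposition}\label{prop:four}
Let $x\in D$ and $k\in(0,1]$, and suppose that $B(a,k)\subseteq D$ for some $a$ with $|a-x|\leq1$. Then, with constants depending also on $k$,
\[
\P_x(\tau_D>4)\approx h(x)\qquad\text{and}\qquad p_4^D(x,y)\approx h(x)\,w(x-y)\,\widehat h(y),\quad y\in D.
\]
\end{proposition}

\begin{proof}
Clearly $\P_x(\tau_D>4)\leq h(x)$, and Lemma \ref{lem:ball} gives the reverse estimate.

\emph{Upper bound for $p_4^D$.} For $z\in D$ and $0<s<1$, by \eqref{eq:w},
\[
p_2^D(x,z)\leq\int_Dp_s^D(x,u)p_{2-s}(u,z)\ud u\lesssim P_s^Dw_z(x).
\]
We integrate in $s$ and obtain $p_2^D(x,z)\lesssim h(x)w(x-z)$ from Lemma \ref{lem:weight}. The same argument for $\hbfX$ gives $p_2^D(z,y)\lesssim w(z-y)\widehat h(y)$. Since $w*w\lesssim w$,
\[
p_4^D(x,y)=\int_Dp_2^D(x,z)p_2^D(z,y)\ud z\lesssim h(x)\,w(x-y)\,\widehat h(y).
\]

\emph{Lower bound for $p_4^D$.} Let $0<\rho\leq k/2$, $\sigma=\rho^\alpha$ and $B=B(a,\rho)$. Points of $B$ are at distance at least $k/2$ from $D^c$, so \eqref{eq:Hunt} and \eqref{eq:free} give
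\begin{equation}\label{eq:near}
p_\sigma^D(u,v)\geq C^{-1}\rho^{-d}-C\rho^\alpha k^{-d-\alpha}\geq1,\qquad u,v\in B,
\end{equation}
once $\rho$ is fixed small enough in terms of $k$ and the law of $\bfX$. By \eqref{eq:near}, duality, and Lemma \ref{lem:ball} for $\bfX$ and $\hbfX$,
\begin{align*}
p_4^D(x,y)&\geq\int_B\int_Bp_1^D(x,u)\,p_\sigma^D(u,v)\,p_{3-\sigma}^D(v,y)\ud u\ud v\\
&\geq\int_Bp_1^D(x,u)\ud u\int_B\widehat p_{3-\sigma}^D(y,v)\ud v\gtrsim h(x)w(x-a)\,\widehat h(y)w(y-a).
\end{align*}
Finally, $w(x-a)w(y-a)\approx w(x-y)$ because $|a-x|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dhk}]
By \eqref{eq:scaling} we may assume that $t=4$, and then $R\geq c^{-1/\alpha}$. Thus $D$ is $(\kappa,c^{-1/\alpha})$-fat, and each of its points satisfies the hypothesis of Proposition \ref{prop:four} with $k=\kappa c^{-1/\alpha}$. Applying the proposition to $\bfX$ at $x$ and to $\hbfX$ at $y$, and using \eqref{eq:w}, we conclude that
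\[
p_4^D(x,y)\approx h(x)\,w(x-y)\,\widehat h(y)\approx\P_x(\tau_D>4)\,p_4(x,y)\,\hP_y(\tau_D>4).\qedhere
\]
\end{proof}

\begin{remark}
Since $\E_x[\tau_D\wedge4]\leq4h(x)$, the same scaling and Proposition \ref{prop:four} show that, in the setting of Theorem \ref{thm:dhk},
\begin{equation}\label{eq:mean}
\E_x[\tau_D\wedge t]\leq Ct\,\P_x(\tau_D>t),\qquad x\in D,\ 0<t\leq cR^\alpha.
\end{equation}
\end{remark}

\section{Yaglom limit in $\kappa$-fat cones}\label{sec:Y}

Let $\Gamma$ be a $\kappa$-fat cone and $\Gamma_r=\Gamma\cap B_r$. From now on constants may also depend on $\kappa$. Both \eqref{eq:main} and \eqref{eq:mean} hold in $\Gamma$ for all $t>0$. We abbreviate $S_t(x)=\P_x(\tau_\Gamma>t)$, which is positive on $\Gamma$ by \eqref{eq:mean}. The next lemma takes the place of the bound on the homogeneity of the Martin kernel.

\begin{lemma}\label{lem:decay}
There is $\delta\in(0,1)$ such that
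\[
S_u(x)\leq\delta^{-1}(t/u)^{1-\delta}S_t(x),\qquad x\in\Gamma,\ 0<u\leq t.
\]
\end{lemma}

\begin{proof}
Let $H(t)=\E_x[\tau_\Gamma\wedge t]=\int_0^tS_u(x)\ud u$. By \eqref{eq:mean}, there is $\delta\in(0,1)$ such that $\delta H(t)\leq tS_t(x)$ for all $t$ and $x$. As $H'(t)=S_t(x)$ almost everywhere, $t^{-\delta}H(t)$ is non-decreasing. Thus
\[
uS_u(x)\leq H(u)\leq(u/t)^\delta H(t)\leq\delta^{-1}(u/t)^\delta\,tS_t(x).\qedhere
\]
\end{proof}

For $x\in\Gamma$ let $\pi_x(A)=\P_x(X_1\in A\mid\tau_\Gamma>1)$. By scaling,
\begin{equation}\label{eq:pi}
\P_x\big(t^{-1/\alpha}X_t\in A\,\big|\,\tau_\Gamma>t\big)=\pi_{t^{-1/\alpha}x}(A).
\end{equation}
We are therefore led to study the oscillation
\[
\omega(r)=\sup\big\{\pi_x(A)-\pi_{x'}(A)\colon x,x'\in\Gamma_r,\ A\subseteq\Gamma\big\},
\]
which is a non-decreasing function of $r$ with values in $[0,1]$.

\begin{proposition}\label{prop:osc}
We have $\omega(0+)=0$.
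\end{proposition}

\begin{proof}
Let $r>0$, let $\epsilon\in(0,1)$ satisfy $(1-\epsilon)^{-1/\alpha}\leq2$, and let $x,x'\in\Gamma_{\epsilon^{1/\alpha}}$ and $A\subseteq\Gamma$. The Markov property at time $\epsilon$ gives $\pi_x(A)=\int_\Gamma F\ud m_x$, where
\[
F(z)=\P_z(X_{1-\epsilon}\in A\mid\tau_\Gamma>1-\epsilon),\qquad m_x(\od z)=\frac{p_\epsilon^\Gamma(x,z)S_{1-\epsilon}(z)}{S_1(x)}\ud z.
\]
Here $m_x$ is a probability measure and $0\leq F\leq1$. By \eqref{eq:pi}, the oscillation of $F$ on $\Gamma_r$ is at most $\omega(2r)$.

Since $|x|<\epsilon^{1/\alpha}$, \eqref{eq:free} shows that $p_\epsilon(x,z)\approx p_\epsilon(0,z)$. Hence, by Theorem \ref{thm:dhk},
\begin{equation}\label{eq:m}
m_x(\od z)\approx\frac{S_\epsilon(x)}{S_1(x)}\,p_\epsilon(0,z)\,\widehat S_\epsilon(z)\,S_{1-\epsilon}(z)\ud z,
\end{equation}
and likewise for $x'$. This has two consequences. First, the probability measures $m_x$ and $m_{x'}$ are comparable to multiples of one measure, and so to each other. Thus $m_x\geq\eta m_{x'}$ with $\eta\in(0,1)$ independent of $x$, $x'$ and $\epsilon$. Second, by Lemma \ref{lem:decay} and \eqref{eq:free},
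\[
m_x(B_r^c)+m_{x'}(B_r^c)\lesssim\epsilon^{\delta-1}\int_{|z|\geq r}p_\epsilon(0,z)\ud z\lesssim\epsilon^\delta r^{-\alpha}.
\]
The measure $n=m_x-\eta m_{x'}$ has mass $1-\eta$ and satisfies $0\leq n\leq m_x$. Splitting off the pairs $(z,z')\in\Gamma_r\times\Gamma_r$, we find that
\[
\pi_x(A)-\pi_{x'}(A)=\int_\Gamma\int_\Gamma\big(F(z)-F(z')\big)\,n(\od z)\,m_{x'}(\od z')\leq(1-\eta)\,\omega(2r)+m_x(B_r^c)+m_{x'}(B_r^c).
\]
Consequently,
\[
\omega(\epsilon^{1/\alpha})\leq(1-\eta)\,\omega(2r)+C\epsilon^\delta r^{-\alpha}.
\]
Letting $\epsilon\to0$ and then $r\to0$, we obtain $\omega(0+)\leq(1-\eta)\,\omega(0+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Yaglom}]
By Proposition \ref{prop:osc} and completeness of the total variation metric, $\pi_x$ converges to a probability measure $\mu$ on $\Gamma$ as $\Gamma\ni x\to0$, and
\[
|\pi_x(A)-\mu(A)|\leq\omega(r),\qquad x\in\Gamma_r,\ A\subseteq\Gamma.
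\]
For $x\in\Gamma_1$, Theorem \ref{thm:dhk} gives $\pi_x(\od y)\approx w(y)\widehat S_1(y)\ud y$. This passes to the limit and proves the bounds on the density of $\mu$.

By \eqref{eq:pi}, the probability $\P_\gamma(t^{-1/\alpha}X_t\in A\mid\tau_\Gamma>t)$ is the average of $\pi_{t^{-1/\alpha}x}(A)$ with respect to the probability measure $S_t(x)\gamma(\od x)/\P_\gamma(\tau_\Gamma>t)$. Lemma \ref{lem:decay} gives $\P_\gamma(\tau_\Gamma>t)\geq\delta t^{\delta-1}\P_\gamma(\tau_\Gamma>1)$ for $t\geq1$. Hence, for $r>0$, $t\geq1$ and $A\subseteq\Gamma$,
\begin{equation}\label{eq:last}
\Big|\P_\gamma\big(t^{-1/\alpha}X_t\in A\,\big|\,\tau_\Gamma>t\big)-\mu(A)\Big|\leq\omega(r)+\frac{t^{1-\delta}\,\gamma\big(\{|x|\geq rt^{1/\alpha}\}\big)}{\delta\,\P_\gamma(\tau_\Gamma>1)}.
\end{equation}
By Markov's inequality, the numerator is at most $t^{-\delta}r^{-\alpha}\int_\Gamma|x|^\alpha\,\gamma(\od x)$. We let $t\to\infty$ and then $r\to0$.
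\end{proof}

\begin{remark}
The last term in \eqref{eq:last} tends to zero as soon as $\gamma$ has a finite moment of order $\alpha(1-\delta)$. The moment assumption in Theorem \ref{thm:Yaglom} can be weakened accordingly.
\end{remark}

\end{document}
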